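\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}

\begin{document}
~\vspace{3.0cm}

\centerline{\LARGE Off-diagonal approximation for the form factor}
\vspace{0.3cm}
\centerline{\LARGE for hyperbolic surfaces with cusps}
\vspace{3.0cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vspace{0.5cm}
We evaluate off-diagonal contributions to the periodic orbit form
factor $K(\tau)$ for an arbitrary hyperbolic surface of finite area,
rigorously and without an ensemble average. If the surface has $M$
open cusps, the two-loop orbits are accompanied by a second class of
correlated orbits, which differ in their winding numbers around the
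cusps. They change the first off-diagonal correction from $-2\tau^2$
to $-2(1+M)\tau^2$. Summed to all orders, they turn the diagonal term
$2\tau$ into $2\tau\e^{-M\tau}$, although the classical escape rate
is zero. Both results agree with the random matrix form factor of the
time delay for $M$ channels.
\vspace{2.0cm}

\noindent PACS numbers: \\
\noindent 03.65.Sq ~ Semiclassical theories and applications. \\
\noindent 05.45.Mt ~ Semiclassical chaos (``quantum chaos'').

\newpage
The energy levels of a quantum system with a chaotic classical limit
are expected to be correlated like the eigenvalues of a large random
matrix \cite{BGS}. The same is expected in chaotic scattering, where
the Wigner time delay takes the place of the density of states and
the prediction depends on the number $M$ of open channels \cite{LSSS}.
In both cases the fluctuations can be written as a sum over periodic
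orbits, and one would like to know which classical structures produce
the universal answer.

For closed systems with time-reversal symmetry, Berry's diagonal
approximation gives the term $2\tau$ of the form factor \cite{Ber}.
Sieber and Richter identified the two-loop orbits, pairs in which one
orbit has a self-intersection that the other avoids \cite{SR}, and
Sieber derived their contribution $-2\tau^2$ for surfaces of constant
negative curvature \cite{Sie}. The calculation has been extended to
general hyperbolic systems \cite{gen}, to all orders in $\tau$
\cite{MHBHA}, and to the time delay \cite{KS}. In the last case $M$
enters through the classical escape rate, which damps the sum over
trapped orbits by $\e^{-M\tau}$ \cite{Eck}. These derivations use
ergodicity heuristically. Rigorous work has established the existence
of partner orbits \cite{HK}, and the diagonal term after an average
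over surfaces of large genus \cite{Rud}.

Hyperbolic surfaces with cusps, which Gutzwiller proposed as a model
of chaotic scattering \cite{Gut}, are not explained by this theory.
Each cusp carries one scattering channel at all energies. The classical
motion, however, is that of a closed system: the energy surface has
finite volume and the escape rate vanishes. There is thus no classical
damping through which $M$ could enter. If random matrix theory applies,
some correlations between periodic orbits must be missing.

In the following we identify these correlations and sum them to all
orders. We also prove that the two-loop orbits retain the value found
in \cite{Sie} when cusps are present. The sums are evaluated for a
fixed surface at times of the order of the Heisenberg time, and no
statistical assumption is made. The result of \cite{Sie} is the case
without cusps. To our knowledge, the contribution of the cusps has not
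been obtained before, even heuristically.

We consider a surface $\Gamma\backslash\mathbb H$ of finite area $A$,
where $\Gamma$ is a discrete subgroup of $G=\mathrm{PSL}(2,\mathbb R)$.
Cone points are allowed. The wave functions transform with a character
$\chi:\Gamma\to\{\pm1\}$, which may be trivial. Let
\begin{equation}
T(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
S(c)=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}.
\end{equation}
For each cusp $\ca$ we choose $g_\ca\in G$ such that its stabilizer is
generated by $p_\ca=g_\ca T(1)g_\ca^{-1}$. Heights in the cusp are
measured in this frame. The cusp is open if $\chi(p_\ca)=1$, and $M$
denotes the number of open cusps. The scattering matrix at energy
$\frac14+k^2$ has size $M$. Selberg's trace formula \cite{Hej} describes
the sum of the density of discrete states and the time delay, suitably
normalized. This sum has the mean value $Ak/2\pi$ in leading order, and
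the oscillatory part
\begin{equation}
d_{\text{o}}(k)=\frac1\pi\sum_\gamma
\frac{\chi(\gamma)\,\ell_\gamma\cos k\ell_\gamma}{2r_\gamma\sinh(\ell_\gamma/2)}\;.
\end{equation}
Here $\gamma$ runs over the hyperbolic conjugacy classes, i.e.\ the
oriented periodic orbits, $\ell_\gamma$ is the length and $r_\gamma$
the repetition number. The Heisenberg length is $L=Ak$.

We resolve the form factor with a Gaussian $f(\tau)$ of arbitrary
fixed centre and width, and write $\varphi(\tau)=\tau f(\tau)$ and
$\langle K\rangle=\int_0^\infty K(\tau)f(\tau)^2\,d\tau$. The smoothed
form factor is represented by the double sum
\begin{equation}\label{double}
\sum_{\gamma,\gamma'}\frac{\chi(\gamma)\chi(\gamma')}{r_\gamma r_{\gamma'}}\,
W(\ell_\gamma,\ell_{\gamma'}),\qquad
W(\ell,\ell')=\frac{\varphi(\ell/L)\,\varphi(\ell'/L)\,\e^{-ik(\ell-\ell')}}
{4\sinh(\ell/2)\sinh(\ell'/2)}\;.
\end{equation}
Throughout, $t=(\ell+\ell')/2$ and $\Delta=\ell-\ell'$. The random
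matrix prediction for $M$ perfectly coupled channels is \cite{LSSS,KS}
\begin{equation}\label{rmt}
K^{\text{RMT}}(\tau)=\e^{-M\tau}\bigl(2\tau-2\tau^2+O(\tau^3)\bigr)
=2\tau-2(1+M)\tau^2+O(\tau^3),
\end{equation}
and its leading behaviour for large $M$ at fixed $M\tau$ is
$2\tau\e^{-M\tau}$.

We now specify the pairs whose contributions to (\ref{double}) will be
evaluated. As in \cite{Sie,MHBHA}, a pair is counted once for each way
in which it arises from the construction. The diagonal contribution is
$K_0=2\sum_\gamma r_\gamma^{-2}W(\ell_\gamma,\ell_\gamma)$.

A two-loop pair has the form $\gamma=ab$, $\gamma'=ab^{-1}$, where
$a,b\in\Gamma$ are the loops. The traces $X=\Tr ab$ and
$Y=\Tr ab^{-1}$ satisfy $X+Y=\Tr a\Tr b$. If all four elements are
hyperbolic and $XY<0$, the longer orbit is a figure of eight and the
shorter one avoids its crossing (compare \cite{BHMH}). For long loops
and a small crossing angle, $|\Delta|$ is approximately half the square
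of the angle. We fix a smooth even function $\psi$ with support in
$[-1,1]$ which equals one near zero, and set
\begin{equation}\label{kloop}
K_{\text{loop}}=\sum_{(a,b)}\psi(\Delta)\,W(\ell_{ab},\ell_{ab^{-1}}).
\end{equation}
The sum runs over all such $(a,b)$ modulo simultaneous conjugation.
The eight choices $(a^{\pm1},b^{\pm1})$, $(b^{\pm1},a^{\pm1})$ account
for the order and the orientations of the two orbits. The character
cancels.

The second class consists of orbits which follow the same route from
cusp to cusp, but wind around the cusps a different number of times.
This is possible because the injectivity radius tends to zero in a
cusp, so that orbits can stay close everywhere without being homotopic
(for the related failure of expansiveness see \cite{BD}). A
\emph{link} from $\ca$ to $\cb$ is an element of
$g_\ca^{-1}\Gamma g_\cb$ of the form
\begin{equation}
b=T(x)S(c)T(y),\qquad c>0,\quad 0\le x,y<1 .
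\end{equation}
It represents a geodesic from one cusp to the other, and $c\ge1$ by
Shimizu's lemma \cite{Shi}. Take cusps $\ca_1,\dots,\ca_j$, links $b_i$
from $\ca_{i-1}$ to $\ca_i$, and integers $n_i$, with indices modulo
$j$. They define an element of $\Gamma$ which is conjugate in $G$ to
\begin{equation}\label{word}
b_1T(n_1)\cdots b_jT(n_j)\;\sim\;\prod_{i=1}^jS(c_i)T(u_i),\qquad
u_i=y_i+n_i+x_{i+1}.
\end{equation}
If all $|u_i|$ are large, this is a periodic orbit with $j$ marked
excursions. The $i$th excursion has winding number $u_i$ and reaches
a height close to $|u_i|/2$. Conversely, the cusps visited in $j$ marked
deep excursions determine the data in (\ref{word}) up to a cyclic shift.
The partner is obtained by replacing each $n_i$ by some $n_i'\ne n_i$.

Deep excursions are selected by a cutoff $w(v)=w_1(v/R)$, $R\geq1$,
where $w_1$ is real, smooth and even, has support in $[-1,1]$, and
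equals one on $[-\frac12,\frac12]$. The contribution of $j$ rewound
excursions is
\begin{equation}\label{kj}
K_j=\frac2j\sum_{\ca_i,\,b_i}\;\sum_{n_i\ne n_i'}W(\ell,\ell')
\prod_{i=1}^j\chi(p_{\ca_i})^{n_i-n_i'}\,
w\Bigl(\frac k{\pi u_i}\Bigr)w\Bigl(\frac k{\pi u_i'}\Bigr).
\end{equation}
The factor $2$ accounts for time reversal of the partner and $1/j$ for
the cyclic shift. For $j=1$ we also include the shallow excursions. Let
$K_{\text{sh}}$ be the sum $K_1$ with the product $ww'$ of the two
cutoffs replaced by $(1-ww')\psi(\Delta)$, taken over all $n\neq n'$
for which both elements are hyperbolic. Then $K_1+K_{\text{sh}}$
contains with full weight every pair with one rewound excursion and
small $\Delta$. This includes the self-intersections with a parabolic
loop, which are absent from (\ref{kloop}).

We shall prove that, as $k\to\infty$ with $R$ fixed,
\begin{align}
K_0&=\langle2\tau\rangle+O(k^{-2}),\label{r0}\\
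K_{\text{loop}}&=\langle-2\tau^2\rangle+O(k^{-1}),\label{r1}\\
K_j&=\Bigl\langle2\tau\,\frac{(-\mu\tau)^j}{j!}\Bigr\rangle
+O\Bigl(2^{-j}\,\frac{\log k}k\Bigr)\quad\text{uniformly in }j\ge1,\label{r2}\\
K_{\text{sh}}&=\langle-2(M-\mu)\tau^2\rangle+o(1),\label{r3}
\end{align}
where
\begin{equation}\label{mu}
\mu=M-\sum_\ca\sum_{h\in\Z\setminus\{0\}}\chi(p_\ca)^h
\int w(v)^2\e^{-2\pi ihv}\,dv .
\end{equation}
Since $w_1$ is smooth, $\mu-M$ decreases faster than any power of $R$.
It follows that
\begin{equation}\label{main1}
\lim_{k\to\infty}\bigl(K_{\text{loop}}+K_1+K_{\text{sh}}\bigr)
=\langle-2(1+M)\tau^2\rangle
\end{equation}
for every choice of the cutoffs, and that
\begin{equation}\label{main2}
\lim_{R\to\infty}\lim_{k\to\infty}\sum_{j=0}^\infty K_j
=\langle2\tau\,\e^{-M\tau}\rangle .
\end{equation}
Below, $\delta>0$ is a small and $C$ a large constant, and both may
change from line to line. These constants, and those implied by $O$,
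$\ll$ and $\asymp$, may depend on $\Gamma$, $f$ and the cutoffs, but
not on $k$ or $j$.

Two classical theorems are needed. The first is the prime geodesic
theorem \cite{Iwa},
\begin{equation}\label{pgt}
\sum_{\ell_\gamma\le y}\frac{\ell_\gamma}{r_\gamma}=\e^y+O(\e^{(1-\delta)y}),
\end{equation}
which gives (\ref{r0}) by partial summation. The second is exponential
mixing \cite{mix}. We normalize the Haar measure so that
$\Gamma\backslash G$ has volume one. In the coordinates
$g=T(x)S(c)T(y)$ this means
\begin{equation}\label{haar}
dg=\frac{2c\,dc\,dx\,dy}{\pi A}\;.
\end{equation}
Let $\|g\|$ be the Euclidean matrix norm. There are $0<\theta<1$ and
$d$ such that, for smooth functions of compact support on
$\Gamma\backslash G$,
\begin{equation}\label{mixing}
\Bigl|\int\Phi_1(h)\Phi_2(hg)\,dh-\int\Phi_1\int\Phi_2\Bigr|
\ll\|g\|^{-\theta}\,\|\Phi_1\|_d\,\|\Phi_2\|_d ,
\end{equation}
where $\|\cdot\|_d$ is the $L^2$ Sobolev norm of order $d$.

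Mixing is converted into counting by the method of \cite{count}. Let
$F$ be a real function on $G$ with $|F|\le1$ and support in
$\|g\|\le N$. Let $F^\pm(g)$ be the supremum and infimum of
$F(h_1gh_2)$ over $h_1,h_2$ in the $\ve$-ball around the identity. If
$\ve$ is small and less than the injectivity radius of
$\Gamma\backslash G$ at $g_1$ and $g_2$, then
\begin{equation}\label{count}
\Bigl|\sum_{\gamma\in\Gamma}F(g_1^{-1}\gamma g_2)-\int F\,dg\Bigr|
\ll\int(F^+-F^-)\,dg+\ve^{-C}N^{2-\theta}.
\end{equation}
To see this, take non-negative bump functions $\Phi_1,\Phi_2$ of
integral one on the $\ve$-balls around $\Gamma g_1$ and $\Gamma g_2$,
with Sobolev norms $O(\ve^{-C})$. By unfolding, the sum lies between
the two numbers $\int F^\pm(g)\int\Phi_1(h)\Phi_2(hg)\,dh\,dg$. Now apply
(\ref{mixing}) and $\int_{\|g\|\le2N}\|g\|^{-\theta}dg\ll N^{2-\theta}$.

A first consequence is the uniform distribution of the links (compare
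\cite{Good}). For bounded $x,y$ and $c\ge\frac12$, a perturbation of
size $\ve$ changes $x$, $y$ and $\log c$ by $O(\ve)$. We apply
(\ref{count}) to the indicator function of a box, with $\ve$ a small
negative power of $N$. For any two cusps, uniformly in intervals
$I,I'\subset[0,1)$, this gives
\begin{equation}\label{links}
\#\{b:\ x\in I,\ y\in I',\ c\le N\}=\frac{|I|\,|I'|\,N^2}{\pi A}+O(N^{2-\delta}).
\end{equation}
Partial summation in the three variables yields, for $\Re\zeta>0$ and
integers $m,m'$,
\begin{equation}\label{kloos}
\sum_b\frac{\e^{2\pi i(mx+m'y)}}{c^{2+2\zeta}}
=\frac{\delta_{m0}\delta_{m'0}}{\pi A\zeta}
+O\bigl((1+|\zeta|)(1+|m|)(1+|m'|)\bigr).
\end{equation}

We turn to the two-loop orbits. Following the idea of \cite{Sie}, we
associate the shorter loop with a periodic orbit and sum over these
orbits exactly. By symmetry, (\ref{kloop}) is twice the sum over
$|\Tr a|\le|\Tr b|$, with half weight in the case of equality. This
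condition can be written as
\begin{equation}\label{short}
(\Tr a)^2\le q,\qquad q=|X+Y|=4\sinh(t/2)\,|\sinh(\Delta/4)| .
\end{equation}
Fix the conjugacy class of $a$, with primitive length
$\ell^0_a=\ell_a/r_a$. In a frame on its axis,
$a=\operatorname{diag}(\lambda,\lambda^{-1})$ with
$\lambda=\e^{\ell_a/2}$, and the entries of $b$ satisfy
\begin{equation}\label{XY}
X=\lambda b_{11}+\lambda^{-1}b_{22},\qquad
Y=\lambda b_{22}+\lambda^{-1}b_{11}.
\end{equation}
From $XY<0$ we get $b_{11}b_{22}<0$, so
$|b_{12}b_{21}|=1+|b_{11}b_{22}|$. Moving the frame along the axis by a
distance $t'$ leaves $b_{11},b_{22}$ unchanged and shifts
$\rho=\frac12\log|b_{12}/b_{21}|$ by $t'$. Choose a smooth function
$\omega(\rho)$ with compact support and integral one. The sum over $b$
modulo the centralizer of $a$ then equals the integral over
$0\le t'\le\ell_a^0$ of the sum over all $b\in\Gamma$, weighted with
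$\omega(\rho)$ in the frame at $t'$.

We replace the latter sum by the Haar integral, and estimate the error
afterwards. By (\ref{haar}) and (\ref{XY}),
\begin{equation}
dg=\frac2{\pi A}\,db_{11}\,db_{22}\,d\rho
=\frac{\sinh(\ell/2)\sinh(\ell'/2)}{\pi A\sinh\ell_a}\,d\ell\,d\ell'\,d\rho
\end{equation}
for each of the two choices of the signs of $X$ and $Y$. The result is
\begin{equation}\label{loopmain}
K_{\text{loop}}=\frac1{\pi A}\iint dt\,d\Delta\;
\varphi\Bigl(\frac\ell L\Bigr)\varphi\Bigl(\frac{\ell'}L\Bigr)
\psi(\Delta)\,\e^{-ik\Delta}
\sum_{(\Tr a)^2\le q}\frac{\ell_a^0}{\sinh\ell_a}+O(k^{-1}).
\end{equation}

To prove the error estimate we divide the range of $t$ into intervals
$[n,n+1)$. Any fixed number of them contributes $O(L^{-2})$ to both
sides, so we may take $n$ large. Condition (\ref{short}) gives
$\lambda\ll\e^{n/4}$. Also $\lambda-1\gg1$, because there is a shortest
periodic orbit. On the support of $\psi\,\omega$ all four entries of $b$
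are therefore of the order
\begin{equation}
N=\e^{(n-\ell_a)/2}\gg\e^{n/4},
\end{equation}
and the summand is $O(n^2L^{-2}\e^{-n})$. A perturbation of size $\ve$
changes $\ell$, $\ell'$ and $\rho$ by $O(\ve)$ and $\Tr b$ by $O(\ve N)$.
The smooth factors thus change by $O(k\ve)$ times this bound, and the
sharp conditions on $t$ and $\Tr b$ are affected only on a set of
measure $O(\ve N^2)$. The injectivity radius at height $y$ in a cusp is
of order $1/y$. If the orbit $a$ stays below a height $H\asymp1/\ve$,
then (\ref{count}) applies for all $t'$, and the error for this orbit is
\begin{equation}\label{low}
\ll n^2L^{-2}\,\ell_a^0\,\e^{-\ell_a}\bigl(k\ve+\ve^{-C}\e^{-\theta n/4}\bigr).
\end{equation}
By (\ref{pgt}), the sum of $\ell_a^0\e^{-\ell_a}$ over the orbits
concerned is $O(n)$.

The orbits $a$ which rise above $H$ need a separate argument. We first
show that, uniformly in $g\in G$ and $N\ge2$,
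\begin{equation}\label{unif}
\#\{b\in\Gamma\text{ hyperbolic}:\ \|g^{-1}bg\|\le N\}\ll N^2\log N .
\end{equation}
Over a compact part of the surface this follows by comparing volumes.
Let $g$ lie over the point $x+iy$, $y\ge1$, in the frame of a cusp, and
translate this frame by $x$. A hyperbolic $b$ does not fix the cusp, so
it is obtained from a link by integer translations on both sides. The
norm condition gives $|b_{11}|,|b_{22}|\le N$, $c\le N/y$ and
$|b_{12}|\le Ny$. For a given link, $(b_{11}/c,b_{22}/c)$ runs through a
translate of $\Z^2$. Both coordinates are at most $Q=N/c$ in modulus,
and their product is at most $2yQ$ because $\det b=1$. There are
$O(yQ\log N)$ such points. Since $\sum_{c\le N/y}c^{-1}\ll N/y$ by
(\ref{links}), we obtain (\ref{unif}).

Hence an orbit $a$ contributes $O(n^3L^{-2}\ell_a^0\e^{-\ell_a})$ to the
sum, and no more to the integral. If it rises above $H$, it has the form
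(\ref{word}) with $j=1$, trace $cu$ and $|u|\ge2H$, because its axis is
a semicircle of diameter less than $|u|$. For these orbits
\begin{equation}
\sum_a\ell_a^0\,\e^{-\ell_a}\ll n\sum_{c\ll\e^{n/4}}c^{-2}\sum_{|u|\ge2H}u^{-2}
\ll n^2\ve .
\end{equation}
We combine this with (\ref{low}) and let $\ve$ decrease exponentially in
$n$ at a sufficiently small rate. The error for the $n$th interval is
then $O(kL^{-2}n^5\e^{-\delta n})$, and summation over $n$ proves
(\ref{loopmain}).

By (\ref{pgt}), the sum over $a$ in (\ref{loopmain}) equals
$2\log q+\text{const}+O(q^{-\delta})$ for all $q>0$. The remainder
contributes $O(L^{-2})$. According to (\ref{short}), the main part is
$2\log|\Delta|$ plus a smooth function of $\Delta$ of size $O(t)$. The
contribution of the smooth function decreases faster than any power of
$k$. For smooth $P$ with support in $[-1,1]$ one has
\begin{equation}
\int P(\Delta)\log|\Delta|\,\e^{-ik\Delta}\,d\Delta=-\frac\pi kP(0)+O(k^{-2}),
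\end{equation}
with a constant that depends on finitely many derivatives of $P$. Thus
\begin{equation}
K_{\text{loop}}=-\frac2{Ak}\int_0^\infty\varphi(t/L)^2\,dt+O(k^{-1}),
\end{equation}
which is (\ref{r1}). The cusps leave the two-loop term unchanged.

Next we evaluate the sums $K_j$, beginning with the length of the orbit
(\ref{word}). The matrix $S(c_i)T(u_i)$ acts by
$x\mapsto-1/(c_i^2(x+u_i))$. We write the points of the attracting
cycle of these maps as $-u_i\nu_i$. The conditions for a cycle, and its
multiplier, give
\begin{equation}\label{cf}
\nu_{i-1}=\frac{\kappa_i}{1-\nu_i},\qquad
\kappa_i=\frac1{c_i^2u_{i-1}u_i},\qquad
\e^{\ell/2}=\prod_ic_i|u_i|(1-\nu_i).
\end{equation}
For $|\kappa_i|\le\frac18$ the first equation is a contraction on
$|\nu_i|\le\frac14$. Its solution is a power series in the $\kappa_i$
with non-negative coefficients, and $\nu_i\le2\kappa$ if all $\kappa_i$
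equal $\kappa\in(0,\frac18]$. For $\Re s\ge\frac12$ we obtain
\begin{equation}\label{expand}
\frac{\e^{-s\ell}}{1-\e^{-\ell}}
=\prod_i(c_i|u_i|)^{-2s}\;
\frac{\prod_i(1-\nu_i)^{-2s}}{1-\prod_i\kappa_i(1-\nu_i)^{-2}}
=\prod_i(c_i|u_i|)^{-2s}\sum_\alpha h_\alpha\prod_i\kappa_i^{\alpha_i}.
\end{equation}
Here $h_0=1$. As the series of $(1-\nu)^{-2s}$ is majorized by that of
$(1-\nu)^{-2|s|}$,
\begin{equation}\label{major}
\sum_\alpha|h_\alpha|\,\kappa^{|\alpha|}\le\exp(Cj|s|\kappa),
\qquad0<\kappa\le\tfrac18 .
\end{equation}

The time windows are separated by a Laplace transform. The function
$\tilde\varphi(z)=\int_{-\infty}^\infty\varphi(\tau)\e^{z\tau}d\tau$ obeys
\begin{equation}\label{gauss}
|\tilde\varphi(z)|\ll\exp\bigl(C(\Re z)^2-\delta(\Im z)^2\bigr).
\end{equation}
For any $\sigma>0$,
\begin{equation}\label{laplace}
K_j=2\iint_{\Re z=\Re z'=\sigma}\tilde\varphi(z)\,\tilde\varphi(z')\,
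Z_j(z,z')\,\frac{dz\,dz'}{(2\pi i)^2}\;,
\end{equation}
where $Z_j$ is one half of the sum (\ref{kj}) with $W$ replaced by
$\e^{-s\ell-s'\ell'}/[(1-\e^{-\ell})(1-\e^{-\ell'})]$, and
\begin{equation}
s=\frac12+ik+\frac zL,\qquad s'=\frac12-ik+\frac{z'}L,\qquad
\zeta=\frac{z+z'}L .
\end{equation}
This sum converges absolutely. For $1\le\sigma\le L$ each sum over a
link or a winding number is $O(L/\sigma)$ in absolute value, by
(\ref{links}) and (\ref{cf}). For $\sigma=L$ each sum over a winding
number is even $O(k^{-2})$, because $|u_i|\gg k$. For large $k$ we
therefore have
\begin{equation}\label{trivial}
|Z_j|\le(CL^3)^j\quad(1\le\sigma\le L),\qquad
|Z_j|\le4^{-j}\quad(\sigma=L).
\end{equation}

A precise estimate is required only in the region
\begin{equation}\label{region}
\Re z=\Re z'=\sigma\in[1,L],\qquad|\Im z|,\,|\Im z'|\le L\log k ,
\end{equation}
and the constants in the following are independent of $\sigma$. In each
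term of (\ref{expand}) the sums over the winding numbers factorize. Put
$U_s(u)=w(k/\pi u)\,|u|^{-2s}$. In the leading term, an excursion into
the cusp $\ca$ gives the factor $V_\ca(y_i+x_{i+1})$, where
\begin{equation}\label{vertex}
V_\ca(x)=\sum_{n\ne n'}\chi(p_\ca)^{n-n'}\,U_s(x+n)\,U_{s'}(x+n').
\end{equation}
Let $\Lambda_\ca=\Z$ for an open cusp and $\Lambda_\ca=\Z+\frac12$
otherwise. We add and subtract the terms $n=n'$ and apply Poisson
summation,
\begin{equation}\label{poisson}
V_\ca(x)=\sum_{\xi,\xi'\in\Lambda_\ca}\hat U_s(\xi)\,\hat U_{s'}(-\xi')\,
\e^{2\pi i(\xi-\xi')x}-\sum_n(U_sU_{s'})(x+n).
\end{equation}
After the substitution $u=k\eta/\pi$ the Fourier transform becomes
\begin{equation}
\hat U_s(\xi)=\Bigl(\frac k\pi\Bigr)^{1-2s}\int w(1/\eta)\,|\eta|^{-1-2z/L}\,
\e^{-2ik(\log|\eta|+\xi\eta)}\,d\eta .
\end{equation}
The amplitude is supported in $|\eta|\ge1/R$, and each application of
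$\eta\,\partial_\eta$ costs a factor $O(1+|z|/L)$. For $\xi\ne0$ the
phase has the single stationary point $\eta=-1/\xi$, which is
non-degenerate. On the part $|\eta|\ge4$ of the support, and on all of it
if $|\xi|\ge2R$, the derivative of the phase is at least $k|\xi|$ in
modulus, and we integrate by parts. For
$\xi\in\frac12\Z\setminus\{0\}$ the method of stationary phase then gives
\begin{equation}\label{stat}
\hat U_s(\xi)=\sqrt{\frac\pi k}\left[w(\xi)\Bigl|\frac k{\pi\xi}\Bigr|^{-2z/L}
\e^{i\vartheta}+O\Bigl(\frac{(1+|z|/L)^C}{k\,|\xi|^5}\Bigr)\right],
\end{equation}
where $\vartheta$ is real and depends only on $k$ and $\xi$. For $\xi=0$
there is no stationary point. Each integration by parts gains a factor
$O((1+|z|/L)/k)$, and the integral of the modulus is $O(L)$. Hence
\begin{equation}\label{zero}
\hat U_s(0)=O(k^{-2}).
\end{equation}
The same formulas apply to $\hat U_{s'}(-\xi)$, with $z'$ in place of $z$
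and $-\vartheta$ in place of $\vartheta$.

The last sum in (\ref{poisson}) contains no rapid oscillation. Together
with its first four derivatives it is $O(1/k)$, and its mean value is
$(\pi/k)\int w(v)^2|k/\pi v|^{-2\zeta}dv$. It follows that the Fourier
coefficients of $V_\ca$ satisfy
\begin{equation}\label{norm}
\sum_m(1+|m|)^2\,|\hat V_\ca(m)|\ll k^{-1}.
\end{equation}
Using $\bigl||u|^{-2\zeta}-1\bigr|\le2|\zeta|\log|u|$ for $|u|\ge1$, we
also find
\begin{equation}\label{mean}
\sum_\ca\hat V_\ca(0)=-\frac\pi k\left[\mu+O\Bigl((|z|+|z'|)\frac{\log k}k\Bigr)\right]
\end{equation}
with
\begin{equation}\label{deficit}
\mu=\sum_\ca\Bigl(\int w(v)^2\,dv-\sum_{\xi\in\Lambda_\ca\setminus\{0\}}w(\xi)^2\Bigr).
\end{equation}
By Poisson summation and $w(0)=1$, this is the number defined in
(\ref{mu}).

Equation (\ref{deficit}) shows where the channels come from. The
Fourier mode $\xi$ of a wave function in the cusp is reflected at the
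height $k/(2\pi|\xi|)$, which is the height reached by an excursion with
$k/\pi|u|=|\xi|$. The diagonal approximation gives equal weight to all
real values of $\xi$. The pairs with different windings replace this
integral by a sum over the reflected modes. The mode $\xi=0$ is never
reflected, and by (\ref{zero}) it is missing from the sum. An open cusp
therefore removes exactly one mode, whereas a closed cusp removes none.

It remains to sum over the links. We first bound the terms of
(\ref{expand}) with $\alpha\ne0$ for one or both orbits. A factor
$u^{-p}$ replaces $w(v)$ by $w(v)(\pi v/k)^p$. The upper bounds above
involve only a fixed number of derivatives of the cutoff, and those of
$w(v)v^p$ are at most $C^{p+1}$. An excursion with additional factors
$u^{-p}u'^{-p'}$ thus contributes at most $(C/k)^{1+p+p'}$. Each link
sum is at most $CL/\sigma$, since $c_i\ge1$. We can now use
(\ref{major}) with $\kappa=C/k^2$ and $|s|,|s'|\ll k$. All these terms
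together are bounded by
\begin{equation}\label{higher}
(\e^{Cj/k}-1)\,(C/\sigma)^j\ll k^{-1}(2C/\sigma)^j .
\end{equation}

In the leading term we expand each $V_\ca$ in its Fourier series and get
\begin{equation}
\frac1j\sum_{\ca_1,\dots,\ca_j}\;\sum_{m_1,\dots,m_j}\;\prod_{i=1}^j
\Bigl(\hat V_{\ca_i}(m_i)\sum_{b_i}
\frac{\e^{2\pi i(m_{i-1}x_i+m_iy_i)}}{c_i^{2+2\zeta}}\Bigr).
\end{equation}
We replace the link sums, one at a time, by the main term in
(\ref{kloos}). Both a link sum and its main term are at most
$CL/\sigma$. By (\ref{norm}), each replacement therefore causes an error
$O\bigl((C/\sigma)^{j-1}(1+|\zeta|)/k\bigr)$. What is left is
$j^{-1}\bigl(\sum_\ca\hat V_\ca(0)/\pi A\zeta\bigr)^j$. Here we insert
(\ref{mean}), again one factor at a time, and use $Ak\zeta=z+z'$.
Finally we fix $\sigma$ as a sufficiently large constant. In the region
(\ref{region}) we arrive at
\begin{equation}\label{zj}
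Z_j(z,z')=\frac1j\Bigl(\frac{-\mu}{z+z'}\Bigr)^j
+O\Bigl(2^{-j}(|z|+|z'|)\frac{\log k}k\Bigr).
\end{equation}

The main term is integrated with the help of
\begin{equation}\label{invert}
\iint\frac{\tilde\varphi(z)\,\tilde\varphi(z')}{(z+z')^j}\,\frac{dz\,dz'}{(2\pi i)^2}
=\int_0^\infty\frac{\tau^{j-1}}{(j-1)!}\,\varphi(\tau)^2\,d\tau ,
\end{equation}
and gives the main term of (\ref{r2}). Let $C_1$ be a large constant. If
$j\le C_1L^2$, then by (\ref{gauss}) and (\ref{trivial}) the part of
(\ref{laplace}) outside (\ref{region}) is at most
$\exp(CL^2\log k-\delta L^2\log^2k)\ll2^{-j}/k$, and so is the
corresponding part for the main term. If $j>C_1L^2$, we take $\sigma=L$
instead and obtain $|K_j|\ll\e^{CL^2}4^{-j}\ll2^{-j}/k$. The main term
obeys the same bound, as one sees from (\ref{invert}) with
$\sigma=2|\mu|+1$. This proves (\ref{r2}) for all $j$.

We finish with the shallow excursions. The traces of the two orbits are
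now $X=cu$ and $Y=cu'$, where $u'=u+h$ and $h\neq0$ is an integer. On the
support of $(1-ww')\psi$ one has $1\le|h|\ll|u|\asymp|u'|\ll k$, and
hence $c\gg\e^{t/2}/k$. Since $|W|\ll L^{-2}(t+1)^2/(c^2|uu'|)$, the
pairs with $t\le\log^2k+1$ contribute $O(L^{-2}\log^Ck)$. We remove them
by a smooth cutoff in $t$ which vanishes for $t\le\log^2k$. For the
others, $c$ exceeds every power of $k$. There are $O(k^2)$ values of
$(n,h)$, and for each of them the summand is a smooth function of
$(x,y,\log c)$ whose derivatives up to third order are
$O(k^Cc^{-2}\log^2c)$. By (\ref{links}) and partial summation, we may
therefore replace the sum over $b$ and $n$, with an error $O(1/k)$, by
the integral with the measure
\begin{equation}
\frac{2c\,dc\,du}{\pi A}=\frac{2\,dX\,dY}{\pi A|h|},\qquad(Y-X)h>0 .
\end{equation}
For each sign of $Y/X$ this domain covers the $(\ell,\ell')$-plane once.
A cusp $\ca$, a value of $h$ and a choice of this sign thus contribute
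\begin{equation}\label{shallow}
\frac{\chi(p_\ca)^h}{\pi A|h|}\iint dt\,d\Delta\;
\varphi\Bigl(\frac\ell L\Bigr)\varphi\Bigl(\frac{\ell'}L\Bigr)\psi(\Delta)\,
\e^{-ik\Delta}\left[1-w\Bigl(\frac k{\pi u}\Bigr)w\Bigl(\frac k{\pi u'}\Bigr)\right],
\end{equation}
where the cutoff in $t$ is understood, and
\begin{equation}
\frac1u=\frac{Y/X-1}h,\qquad\frac1{u'}=\frac{1-X/Y}h,\qquad
\frac YX=\pm\frac{\cosh(\ell'/2)}{\cosh(\ell/2)}\;.
\end{equation}
The first term in the square bracket, summed over $|h|\ll k$, contributes
less than any power of $1/k$. The second term confines $\Delta$ to a set
of measure $O(|h|/k)$, and each derivative with respect to $\Delta$ costs
a factor $O(k/|h|)$. Two integrations by parts show that its contribution
to (\ref{shallow}) is $O(h^{-2})$, uniformly in $k$. The limit
$k\to\infty$ can therefore be taken for each $h$ separately. For the
negative sign the second term vanishes when $k$ is large. For the
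positive sign we substitute $\Delta=2\pi hv/k$. Both $k/\pi u$ and
$k/\pi u'$ then tend to $-v$, and the limit is
\begin{equation}
-2\langle\tau^2\rangle\,\chi(p_\ca)^h\int w(v)^2\e^{-2\pi ihv}\,dv .
\end{equation}
Summation over $\ca$ and $h$ gives (\ref{r3}), by (\ref{mu}). The
dependence on $w$ cancels between $K_1$ and $K_{\text{sh}}$, and this
completes the proof of (\ref{main1}) and (\ref{main2}).

In conclusion, the first off-diagonal correction on a hyperbolic surface
of finite area is $-2(1+M)\tau^2$ when both the two-loop orbits and the
rewound cusp excursions are included. The rewindings can be summed for
all $\tau$, and they produce the factor $\e^{-M\tau}$ in (\ref{rmt}) by
interference, without any classical escape. If all cusps are closed, the
GOE term $-2\tau^2$ is recovered. These are statements about the classes
of pairs defined above. We have not shown that the other pairs in
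(\ref{double}) cancel, and this is not to be expected for arithmetic
surfaces or in the presence of further symmetries. Pairs which combine
encounters with rewindings have not been evaluated either. They should
first contribute at order $\tau^3$, and we expect them to supply the
remaining $M$-dependent terms of (\ref{rmt}).

\end{document}
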